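\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\q}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[On globally generated vector bundles]{On globally generated vector bundles on projective spaces of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

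\begin{abstract}
For all sufficiently large $n$, we determine the globally generated vector bundles on $\p^n$ whose first Chern class is at most $n+n/50$.
\end{abstract}
\maketitle

\section{Main result}

For a globally generated vector bundle $\e$ on complex projective space $\p^n$, let $P(\e)$ be the dual of the kernel of the evaluation map $H^0(\e)\otimes\oo_{\p^n}\to\e$. Thus $P(\oo_{\p^n}(1))=T_{\p^n}(-1)$ and $P(\Omega_{\p^n}(2))=\Omega^2_{\p^n}(2)^*$. We prove the following classification.

\begin{thm}\label{thm:main}
There is an integer $n_0$ with the following property. Let $\e$ be a globally generated vector bundle on $\p^n$, $n\geq n_0$, such that
$$c_1(\e)\leq n+\frac{n}{50}.$$
Then $\e$ is of one of the following types, where $\cA$ and $\cB$ denote direct sums, possibly zero, of ample line bundles:
\begin{enumerate}
\item[(i)] $\e=\cA\oplus P(\cB)$;
\item[(ii)] $\e=\Omega_{\p^n}(2)\oplus\cA\oplus P(\cB)$;
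\item[(iii)] $\e=\Omega^2_{\p^n}(2)^*\oplus\cA\oplus P(\cB)$;
\item[(iv)] $\e$ is the quotient of $\g\oplus\oo_{\p^n}^{\oplus h^0(\e^*)}$ by a trivial subbundle of rank $h^1(\e^*)$, with $\g$ as in {\rm (i)}, {\rm (ii)} or {\rm (iii)}.
\end{enumerate}
\end{thm}

We single out two consequences.

\begin{cor}\label{cor:main}
Let $\e$ be a globally generated vector bundle on $\p^n$, $n\geq n_0$.
\begin{enumerate}
\item[(i)] If $c_1(\e)=n$ and $h^0(\e^*)=h^1(\e^*)=0$, then either $\e=\cA\oplus P(\cB)$, or $\e$ is the direct sum of one of $\Omega_{\p^n}(2)$, $\Omega^2_{\p^n}(2)^*$ and one of $\oo_{\p^n}(1)$, $T_{\p^n}(-1)$.
\item[(ii)] If $c_1(\e)\leq n+n/50$ and $\rk\e\leq n-2$, then $\e$ is a direct sum of line bundles.
\end{enumerate}
\end{cor}

Sierra and Ugaglia settled the cases $c_1\leq 3$ in \cite{su1} and \cite{su2} (see also \cite{a-m}), and Anghel, Coand\u{a} and Manolache treated $c_1=4,5$ in \cite{acm1}, \cite{acm2} and \cite{acm3}. The latter authors conjectured the above list for $c_1\leq n-1$ \cite[Conjecture 0.3]{acm1}, and they raised the problem of the range $c_1\leq n$ in \cite{acm3}.

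The inequality $c_1\leq n$ is the one which guarantees that $\p(\e)$ is a Fano manifold. For large $n$, Theorem \ref{thm:main} covers that range and exceeds it by a constant factor. The list is incomplete for $c_1=2n-2$, and we do not reach the bound $2n-3$ that we expect to be the right one (cf. Remark \ref{rem:sharp}).

\section{Proof of Theorem \ref{thm:main}}

Throughout, $n$ is sufficiently large, $\e$ is a globally generated bundle of rank $r$ on $\p^n$ with $c:=c_1(\e)\leq 51n/50$, and $\ff:=P(\e)$. We put
$$y=\frac{n}{\log^2n},\qquad m=\Big\lfloor\frac{n}{2\log n}\Big\rfloor,\qquad K=\Big\lfloor\frac{n}{\log^3n}\Big\rfloor .$$
The letter $L$ stands for a fixed power of $\log n$, which may change from one occurrence to the next. No constant depends on $\e$.

The proof has three parts. First we show that $H^q_*(\e)=0$ for $m\leq q\leq n-m$. Then Boij--S\"oderberg theory extends this vanishing to $2\leq q\leq n-3$. A dimension count on the Grassmannian of lines finally identifies $\e$. The following reduction (see \cite[Lemma 1]{su2} and \cite[\S1]{acm1}) is only needed in the last part.

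\begin{lem}[Reduction]\label{lem:red}
The bundle $\g=P(P(\e))$ has the same Chern classes as $\e$, and $\e$ is obtained from it as in Theorem \ref{thm:main}{\rm (iv)}. Moreover $c_1(\ff)=c$ and $h^i(\ff^*)=h^i(\g^*)=0$ for $i=0,1$.
\end{lem}

The vanishing theorems of Griffiths and of Le Potier--Sommese \cite[\S7.3]{laz}, the latter applied to $\wedge^{r-k}\e$ and combined with Serre duality, give
\begin{align}
H^q(\e(t))&=0\quad\text{for } q\geq 1,\ t\geq n/50,\label{eq:gr}\\
H^q((\wedge^k\e)(-t))&=0\quad\text{for } q<n-k,\ t>c.\label{eq:lp}
\end{align}

Let $\q$ be a globally generated torsion-free sheaf of rank $\rho$ on $\p^d$. Let $\xi$ and $H$ be the tautological and the hyperplane class on the \emph{main component} of $\p(\q)$, that is, the one dominating $\p^d$. We put $\sigma_k(\q)=\xi^{\rho-1+k}H^{d-k}$. For a bundle, the Schur classes are $s_\lambda=\det(\sigma_{\lambda_i-i+j})$. Recall that Schur classes of globally generated bundles are non-negative on effective cycles \cite[\S8.3]{laz}. We write $h^*=\sum_qh^q$, and we begin by bounding cohomology in terms of Chern numbers.

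\begin{lem}\label{lem:frob}
Let $\g$ be a globally generated bundle on $\p^m$. If $m/5\leq t\leq 4m/5$ then
$$h^*(\g(-t))\leq\frac{20^m}{m!}\sum_{q=0}^{m}\sigma_{m-q}(\g)\,c_q(\g).$$
\end{lem}

\begin{proof}
Let $X\subset\mathrm{Gr}\times\p^m$ be the graph of the morphism to a Grassmannian defined by $\g$, and let $\q$ be the universal quotient. By Borel's fixed point theorem on the Hilbert scheme, translates of $X$ degenerate flatly to a scheme $X_0$ whose components are products of a Schubert variety $X_\lambda$, of dimension $|\lambda|$, and a linear space. For $|\lambda|=m$ the multiplicity of $X_\lambda\times\{\mathrm{pt}\}$ is $s_\lambda(\g)$.

We spread out over a finitely generated $\mathbb Z$-algebra, reduce to characteristic $p\to\infty$, and denote the Frobenius by $\Fr$. Let $\mathcal M$ be a fixed coherent sheaf with support of dimension $d$. For a fixed line bundle $\cL$, the function $h^*(\mathcal M\otimes\cL^j)$ is $O(j^d)$ and its increments are $O(j^{d-1})$: write $\cL$ as a difference of very ample divisors and use induction on $d$. Now $\q$ is filtered by line bundles on a suitable birational model of any subvariety. By d\'evissage and induction on $d$, it follows that $h^*(\mathcal M\otimes\Fr^*\q)=O(p^d)$, and that $h^*(Y,\Fr^*\q)$ changes by $O(p^{d-1})$ under a birational modification of a $d$-dimensional variety $Y$. These arguments involve finitely many exact sequences, so the constants are independent of $p$ after shrinking the base. In particular, by the K\"unneth formula, the components of $X_0$ with $|\lambda|<m$ are negligible. Semicontinuity gives
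$$h^*(\Fr^*\g)\leq\sum_{|\lambda|=m}s_\lambda(\g)\,h^*(X_\lambda,\Fr^*\q)+O(p^{m-1}).$$

Let $\lambda$ have $a$ rows. The Schubert variety $Y$ of $(\lambda_2,\dots,\lambda_a)$ carries a tautological subbundle $\cU\subset W\otimes\oo_Y$ of rank $a-1$, where $\dim W=\lambda_1+a$. The bundle of lines in $W/\cU$ is a birational model of $X_\lambda$, on which $\q$ is filtered by $\cL=\oo(1)$, $\cU^*$ and a trivial bundle. The last two come from $Y$ and contribute $O(p^{m-1})$, and we may replace $\cL^p$ by $\cL^{p-1}$. The direct image of $\cL^{p-1}$ is $\Sym^{p-1}(W/\cU)^*$. Since the exponent is less than $p$, it has a Koszul resolution by the bundles $\Sym^{p-1-i}W^*\otimes\wedge^i\cU^*$. Hence
$$h^*(\cL^{p-1})\leq\binom{p+\lambda_1+a-2}{\lambda_1+a-1}\sum_ih^*(Y,\wedge^i\cU^*).$$
This is $O(p^{m-1})$ unless $\lambda$ is a hook. For a hook, $Y=\p^{a-1}$ and $\cU^*=T_Y(-1)$, so the last sum is at most $2^m$. Moreover $s_{(m-q,1^q)}\leq\sigma_{m-q}c_q$ by Pieri's rule.

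On the other hand, the multiplicity of $\oo(-t)$ in $\Fr_*\oo_{\p^m}$ is the number of $e\in\{0,\dots,p-1\}^{m+1}$ with sum $pt$. For $1\leq j\leq m$ the $j$-th partial sum of $e$ can be chosen freely within distance $p/20$ of $jpt/(m+1)$. Therefore $h^*(\Fr^*\g)\geq(p/10-1)^mh^*(\g(-t))$, and we let $p\to\infty$.
\end{proof}

We denote by $\mu_1(\q)\geq\mu_2(\q)\geq\cdots$ the Harder--Narasimhan (HN) slopes of $\q$, repeated according to rank, and put $\mu_i=\mu_i(\e)$. They are non-negative if $\q$ is globally generated. In particular at most $2\log^2n$ of the $\mu_i$ are $\geq y$. Put $\Theta=3(n+1)^{2n/y}$, so that $\log\Theta\leq L$.

\begin{lem}\label{lem:segre}
Let $\q$ be a globally generated torsion-free sheaf on $\p^d$, $d\leq n$, with $c_1(\q)\leq 2n$. If $x\geq\max(\mu_1(\q),y)$ then $\sigma_k(\q)\leq\Theta x^k$ for $0\leq k\leq d$.
\end{lem}

\begin{proof}
Let $k\geq1$, and let $\nu=(\nu_1,\dots,\nu_\rho)$ be the slopes of $\q$. Take general complete intersections $\Gamma\subset Y$ of dimensions $1$ and $k$ such that the HN filtration of $\q$ restricts to that of $\q_\Gamma$ (Mehta--Ramanathan, \cite[\S7.2]{h-l}). The slopes of $\Sym^j\q_\Gamma$ are the numbers $(a\cdot\nu)\deg\Gamma$, where $a\in\mathbb N^\rho$ and $|a|=j$. On $\Gamma$, a semistable bundle of slope $\mu\geq 0$ has at most $\mu+1$ sections per unit of rank. Filtering by the order of vanishing along $\Gamma$, we obtain
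$$h^0\big((\Sym^j\q_Y)^{**}\big)\leq\frac{\deg Y}{k!}\sum_{|a|=j}(a\cdot\nu)^k+O(j^{k+\rho-2}).$$
By asymptotic Riemann--Roch for $\xi$, the number $\sigma_k(\q)$ is therefore at most the complete symmetric polynomial of degree $k$ in $\nu$. This is at most $x_1^k\prod(1-\nu_i/x_1)^{-1}$, where $x_1=x(1+1/n)$. Finally $(1-\nu_i/x_1)^{-1}\leq(n+1)^{\nu_i/x}$ by convexity.
\end{proof}

Our next aim is to remove the large slopes of $\e$. Until the end of Proposition \ref{prop:split} we assume that $\mu_r=0$, by adding a trivial summand. Let $\pi:\p(\e)\to\p^n$ be the projection and $\sigma(t)=\sum\sigma_k(\e)t^k$. Let $W\subset\p(\e)$ be a subvariety such that $\pi(W)$ has codimension $z$ and the general fibre of $W\to\pi(W)$ has codimension $j$ in $\p^{r-1}$. Its class is $\sum_{i=0}^jf_i\xi^{j-i}H^{z+i}$ with $f_0\geq1$. Put $f_W(t)=\sum f_it^i$. Then the numbers
$$u_k(W)=\xi^{r-j-1+k}H^{n-z-k}\cdot W\qquad(0\leq k\leq n-z)$$
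are the first coefficients of $f_W\sigma$. For the main component of a torsion-free quotient $\q$ of $\e$ we have $f_W(0)=1$ and $u_k(W)=\sigma_k(\q)$.

\begin{lem}\label{lem:key}
Let $\cS$ be a term of rank $s$ of the HN filtration of $\e$, and let $y\leq x\leq\mu_s$ and $B\geq 1$. Let $f\in\C[t]$ satisfy $\deg f<s$ and $|f(0)|\geq1$. If the coefficients $u_k$ of $f\sigma$ satisfy $|u_k|\leq Bx^k$ for $k\leq K$, then $\mu_s-x\leq L(1+\log B)$.
\end{lem}

\begin{proof}
All partitions in this proof have at most $s$ rows. Let $\cU$ be the universal quotient of rank $s$ on the Grassmann bundle of $\e$. The map $\det\cS\to\det\cU$ is non-zero, so $c_1(\cU)-(\deg\cS)H$ is effective. The class $s_{\lambda+(r-s)^s}(\cU)$ pushes forward to $s_\lambda(\e)$ \cite[Ch.~4]{f-p}. Intersecting the two classes and using Pieri's rule, we get
$$\sum_{\nu=\lambda+\square}s_\nu(\e)\geq(\deg\cS)\,s_\lambda(\e)\qquad(|\lambda|<n).$$
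Hence $T_k:=\sum_{|\lambda|=k}(\dim\lambda)s_\lambda(\e)\geq(\deg\cS)^k$, where $\dim\lambda$ is the number of standard tableaux of shape $\lambda$.

Take $k=K-s$, and put $x_j=\mu_j$ for $j<s$ and $x_s=x$. In the $s\times s$ determinant $s_\lambda=\det(\sigma_{\lambda_i-i+j})$, column operations allow us to replace the series $\sigma$ in column $j$ by $g_j\sigma$, for any polynomial $g_j$ of degree $<j$. This multiplies the determinant by $g_j(0)$. We take $g_s=f$. For $j<s$ we take the polynomial of the quotient of $\e$ by the largest HN term of rank $<j$. This quotient has maximal slope $\mu_j$. Lemma \ref{lem:segre} and the rearrangement inequality now give $s_\lambda(\e)\leq s!\,\Theta^sB\prod x_j^{\lambda_j}$. Since $\dim\lambda\leq k!/\prod\lambda_j!$, we deduce that
$$(\deg\cS)^k\leq T_k\leq s!\,\Theta^sB\,\big(\deg\cS-(\mu_s-x)\big)^k .$$
Take logarithms, and note that $s\leq L$ and $(\deg\cS)/k\leq L$.
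\end{proof}

We call a subvariety of $\p^n$ \emph{admissible} if it is a component of a set defined by forms of degree $2n$. As $(\wedge^i\e)(-c)=\wedge^{r-i}\e^*$ is a subbundle of a trivial bundle, the zero set of any section of $(\wedge^i\e)(-a)$, $a\geq0$, is defined by such forms.

\begin{lem}\label{lem:bezout}
Let $\cS$ be an HN term of rank $s<r$, let $W$ be the main component of $\p(\e/\cS)$, and let $x=\max(\mu_{s+1},y)$. Let $Z$ be admissible of codimension $z$, and let $W'$ be a component of $W\cap\pi^{-1}(Z)$ dominating $Z$, with general fibre of codimension $j\leq s$. Then $u_k(W')\leq(2n)^z\Theta x^k$ for $k\leq n-z$.
\end{lem}

\begin{proof}
The codimension of $W'$ in $W$ is $e=z+j-s$. Cut $W$ successively by $e$ general members of the system of forms defining $Z$, keeping only the components which contain $W'$. All intersections are proper, and we arrive at a multiple of $W'$. Since $\xi$ and $H$ are nef, $u_k(W')\leq(2n)^e\sigma_{k+s-j}(\e/\cS)$. Now use Lemma \ref{lem:segre} and $x\leq 2n$.
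\end{proof}

\begin{prop}\label{prop:split}
Let $\cA\subset\e$ be the HN term formed by the slopes greater than $4y$. Then $\cA$ is a direct sum of line bundles, and it is a subbundle outside a set of codimension greater than $m$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\cS$ be an HN term of rank $s$ with $\mu_s\geq y$. Let $Z$ be a component, of codimension $z$, of the locus where $\cS$ is not a subbundle. We claim that
\begin{equation}\label{eq:gap}
\mu_s-\max(\mu_{s+1},y)\leq Lz .
\end{equation}
We may assume that $z\leq n/2$. The locus is the zero set of $\det\cS\to\wedge^s\e$, so $Z$ is admissible. By Zariski's main theorem, the graph of the rational section of the Grassmann bundle defined by $\cS$ has infinite fibres over $Z$. So the main component of $\p(\e/\cS)$ has fibres of codimension $<s$ over $Z$. Choose $W'$ in Lemma \ref{lem:bezout} with $j<s$. Lemma \ref{lem:key}, applied to $f_{W'}$, gives \eqref{eq:gap}.

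\emph{Step 2.} There is an interval $(y_0,y_0+\gamma)\subset[y,2y]$ with $\gamma\geq n/L$ that contains no slope. From now on $\cS$ is the HN term formed by the slopes $>y_0$. We may assume that its rank $s$ is positive. By \eqref{eq:gap}, it is a subbundle along a general linear space of dimension at least $n/L$. Let $\q=\e/\cS$, with main component $W$. Then $f_W=\prod_{i=1}^s(1-\alpha_it)$, where the $\alpha_i\in\C$ are the Chern roots of $\cS$ on that linear space. We claim that $|\operatorname{Im}\alpha_i|\leq L$.

Fix $\alpha=\alpha_i$. The polynomial $f=f_W/(1-\alpha t)$ has degree $<s$, and $f\sigma$ has coefficients $v_k=\sum_{j\leq k}\sigma_j(\q)\alpha^{k-j}$, where $\sigma_j(\q)\leq\Theta y_0^j$. If $|\alpha|\leq y_0$ then $|v_k|\leq n\Theta y_0^k$ for $k\leq K$, contradicting Lemma \ref{lem:key}. So $|\alpha|>y_0$. Setting $\zeta=\sum_{j\leq n}\sigma_j(\q)\alpha^{-j}$, we have
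$$|v_k-\zeta\alpha^k|\leq n\Theta y_0^k .$$
Lemma \ref{lem:key} also excludes $|\zeta\alpha^K|\leq n^3\Theta y_0^K$. Hence $v_k=\zeta\alpha^k(1+O(n^{-2}))$ for $K\leq k\leq 2K$.

The minors of the matrix $(\sigma_{k-j}(\e))$, $K\leq k\leq 2K$, $0\leq j<s$, are skew Schur classes of degree at most $2Ks\leq n$, so they are non-negative. Multiplication by such a matrix does not increase the number of sign changes of a real vector \cite[Ch.~5]{kar}. Thus, for every real $\phi$, the sequence $\operatorname{Re}(e^{i\phi}v_k)$, $K\leq k\leq 2K$, changes sign fewer than $s$ times. Averaged over $\phi$, the number of sign changes is $K(|\arg\alpha|+O(n^{-2}))/\pi$. So $|\arg\alpha_i|\leq L/n$ for all $i$. As $\sum\alpha_i=\deg\cS\leq2n$, the claim follows.

\emph{Step 3.} We show that $\cS$ splits. In its HN filtration, keep only the terms at which the gap between slopes is so large that \eqref{eq:gap} forces $z>s+2$. The successive quotients $\g_i$ are bundles on a general $\p^{s+2}$, so their Chern roots are among the $\alpha_j$. The slopes of each $\g_i$ lie in an interval of length $L$. So does its generic splitting type, by the Grauert--M\"ulich theorem \cite[\S3.1]{h-l}.

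Let $\mathcal H$ be the restriction of $\g_i^*\otimes\g_j$ to a general plane, twisted so that its generic splitting type lies in $[-b,b]$ with $b\leq L$. Then $\rk\mathcal H$ and $|c_1(\mathcal H)|$ are at most $L$, and $\mathrm{ch}_2(\mathcal H)\geq-L$ by Step 2. For $|t|\leq b+3$, restriction to a general line bounds $h^0(\mathcal H(t))$ and $h^2(\mathcal H(t))$ by $L$, and Riemann--Roch gives $h^1(\mathcal H(t))\leq L$. For $t\geq b$ the function $h^1(\mathcal H(t))$ decreases strictly until it vanishes, because once the restriction of sections to the line is surjective it remains so. The range $t\leq -b-3$ is dual.

It follows that $\sum_th^1(\mathcal End(\cS_{\p^2})(t))\leq L$. By \cite{c-t}, a bundle $\g$ on $\p^2$ which extends to $\p^{2+d}$ with $d>\sum_{t>0}h^1(\mathcal End(\g)(-t))$ splits. So $\cS_{\p^2}$ splits. By \cite{a-y}, a reflexive sheaf on $\p^d$, $d\geq3$, splits if its restriction to a hyperplane does. Hence $\cS=\bigoplus_{j=1}^s\oo(\mu_j)$, and $\cA$ is the sum of the first few summands.

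\emph{Step 4.} For $x\in\p^n$, let $\rho_j(x)$ be the rank at $x$ of the map from the first $j$ summands to $\e$. Call a subvariety with generic ranks $(\rho_j)$ a \emph{stratum} if it is a component of $\{x:\rho_j(x)\leq\rho_j\text{ for all }j\}$. Strata are admissible. Let $Z$ be a component of the degeneracy locus of $\cA\to\e$, of codimension $z$; it is a stratum.

If the ranks drop along a subvariety of codimension $\leq s$ of a stratum, we pass to a stratum which contains this subvariety and has the same generic ranks. After at most $s^2$ steps we reach a stratum $Z'$, of codimension $z'\leq z+s^3$, on which the ranks are constant outside codimension $>s$. The set $I=\{j:\rho_j>\rho_{j-1}\}$ of $Z'$ omits some $j$ with $\mu_j>4y$.

Each summand $\oo(\mu_j)$ defines a divisor of class $\xi-\mu_jH$ on $\p(\e)$. The divisors indexed by $I$ cut on $\pi^{-1}(Z')$ a generically reduced scheme $W'$. It is irreducible of codimension $|I|$, since no component can lie over a set of codimension $>s$. For the same reason, all $s$ divisors cut $W$ on $\p(\e)$. Thus $W'=W\cap\pi^{-1}(Z')$ as sets, and the $u_k(W')$ are the coefficients of
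$$\deg Z'\cdot\prod_{j\notin I}(1-\mu_jt)^{-1}\cdot\sum_k\sigma_k(\q)t^k .$$
So $u_k(W')\geq(4y)^k$, while $u_k(W')\leq(2n)^{z'}\Theta(2y)^k$ by Lemma \ref{lem:bezout}. For $k=n-z'$ we get $z'\log(4n)\geq n\log2-L$, whence $z>m$.
\end{proof}

\begin{prop}\label{prop:middle}
We have $H^q_*(\e)=0$ for $m\leq q\leq n-m$. For $1\leq q<m$, the module $H^q_*(\e)$ is concentrated in the degrees $-m<t<n/50$.
\end{prop}

\begin{proof}
Let $\cA\subset\e$ and $\cB\subset\ff$ be given by Proposition \ref{prop:split}. We restrict to a general $\Pi=\p^m$, on which both are subbundles. The quotient of $H^0(\e)\otimes\oo_\Pi$ by $(\ff/\cB)^*$ is an extension of $\e$ by $\cB^*$, and $\cA$ lifts to it. Let $\e'$ be its quotient by $\cA$, and let $\ff'$ be the dual of the kernel of $H^0(\e)\otimes\oo_\Pi\to\e'$. These bundles are globally generated, $c_q(\e')=\sigma_q(\ff')$, and on $\Pi$ we have
$$0\to\cB^*\to\e'\to\e/\cA\to0,\qquad 0\to\cA^*\to\ff'\to\ff/\cB\to0 .$$
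The generic splitting type of an HN factor of $\e$ or $\ff$ has no gaps, and its positive entries add up to at most $c$. If the factor has slope $\leq4y$, its entries are therefore at most $5y$. So the slopes of $\e'$ and $\ff'$ are at most $5y$. Since $y/m\to0$, Lemmas \ref{lem:frob} and \ref{lem:segre} give
$$h^*(\e'(-t))\leq(m+1)\Theta^2(100y)^m/m!<1\qquad\text{for } m/5\leq t\leq4m/5 .$$

By the Koszul complex, if $H^i(\e'(j-i))=0$ for all $i\geq q$, then the same holds for every larger $j$. Put $q_0=\lfloor m/2\rfloor$. This remark and its dual show that $H^q(\e'(-t))=0$ when $q\geq q_0$ and $t\leq 4m/5$, and also when $q\leq q_0$ and $t\geq m/5$. Now $H^q_*(\e')=H^q_*(\e_\Pi)$ for $1\leq q\leq m-2$. We climb from $\Pi$ to $\p^n$ using restriction sequences and the finite length of intermediate cohomology. This gives $H^q_*(\e)=0$ for $q_0\leq q\leq q_0+n-m$, and $H^q(\e(-t))=0$ for $1\leq q\leq q_0$ and $t\geq m$. We conclude by \eqref{eq:gr}.
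\end{proof}

We turn to the second part. Let $\ell\geq1$ be the least integer such that
$$H^q_*(\e)=0\qquad\text{for }\ell<q<n-1-\ell .$$
Then $\ell<m$. For $1\leq q\leq n-2$ the module $H^q_*(\ff)$ is dual to $H^{n-1-q}_*(\e)$, up to a shift. So $\ff$ has the same $\ell$, and if $\ell\geq2$ then $H^\ell_*(\e)\neq0$ or $H^\ell_*(\ff)\neq0$.

Let $S=\C[x_0,\dots,x_n]$. The \emph{twists} of a free module $\bigoplus S(a_i)$ are the $a_i$. A complex of finitely generated graded free modules \emph{represents} a bundle $\g$ if its sheafification is quasi-isomorphic to $\g$. We use the construction of Horrocks \cite{hor}. If $\g$ is a bundle on $\p^d$ with $H^q_*(\g)=0$ for $u<q<d-v$, where $u+v<d$, then it is represented by a minimal complex in degrees $[-v,u]$. Indeed, the truncation of $R\Gamma_*(\g)$ in degrees $\leq u$ has depth at least $d+1-v$, and we take its minimal free resolution. For any complex $C$ in degrees $\geq-v$ representing $\g$, hypercohomology gives
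\begin{equation}\label{eq:hyper}
H^q(C)=H^q_*(\g)\qquad\text{for } q<d-v .
\end{equation}

Fix a minimal complex $C$ in degrees $[-\ell-1,\ell]$ representing $\e$. The cone of $C^*\to H^0(\e)^*\otimes S$ represents $\ff$. Its minimal part $D$ lies in the same degrees, and
\begin{equation}\label{eq:dual}
D^i=(C^{-i-1})^*\quad\text{up to copies of $S$ in $D^{-1}$ and $D^0$.}
\end{equation}

\begin{lem}\label{lem:twists}
The twists of $C^i$ are at most $3\ell$ if $i$ is odd or negative, and at least $-3\ell$ if $i\geq0$. Moreover, let $a_1\geq a_2\geq\cdots$ be the twists of $C$ greater than $4\ell$, followed by infinitely many terms equal to $4\ell$. Then $\sum_{i\leq r}\tau^{\mu_i}\leq\sum_{i\leq r}\tau^{a_i}$ for all $\tau\geq1$.
\end{lem}

\begin{proof}
Let $k=\lfloor(n-1)/(2\ell+1)\rfloor$, so that $c/k\leq1.03\,(2\ell+1)<3\ell+1$. For $j\leq k$ the complex $\wedge^jC$ is minimal and represents $\wedge^j\e$. It is built from exterior powers of the even terms of $C$ and symmetric powers of the odd ones. It lies in degrees $[-j(\ell+1),j\ell]$, and \eqref{eq:hyper} applies in all these degrees.

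Let $t$ be the largest twist of $\wedge^kC$, occurring in degree $q$. By minimality $H^q((\wedge^k\e)(-t))\neq0$. Since $q\leq k\ell<n-k$, we get $t\leq c$ from \eqref{eq:lp}. Every twist $b$ in odd degree satisfies $kb\leq t$, so $b\leq3\ell$. As $C$ is exact in negative degrees, each twist of $C^i$, $i<0$, is smaller than some twist of $C^{i+1}$. This proves the upper bound. The lower bound follows by applying it to $D$.

Let $\cS$ be an HN term of rank $s$ with $\mu_s>4\ell$. Then $s\leq k$, and the map $\det\cS\to\wedge^s\e$ shows that $\wedge^sC$ has a twist $\geq\deg\cS$. Twists greater than $4\ell$ occur only in even degrees, so $\deg\cS\leq a_1+\dots+a_s$. By concavity, $\mu_1+\dots+\mu_j\leq a_1+\dots+a_j$ for every $j$. The last assertion follows because $\tau^x$ is convex and non-decreasing.
\end{proof}

\begin{lem}\label{lem:eg}
Let $M$ be a finitely generated graded $S$-module of projective dimension $\leq v$ with $\widetilde M$ locally free. Fix a minimal system of homogeneous generators. Then each generator, as a section, has a zero locus of dimension $<v$. Moreover, any $n+1-v$ or fewer of the generators are linearly independent over $S$.
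\end{lem}

\begin{proof}
The module $M$ is an $(n+1-v)$-th syzygy. So the order ideal of a minimal generator has height at least $n+1-v$, by the theorem of Evans and Griffith \cite{e-g}. This is the first assertion.

Let $g_1,\dots,g_s$ be a minimal dependent subset of the system, with degrees $d_1\leq\dots\leq d_s$. The elements $g_s+\sum_{i<s}t_ix_0^{d_s-d_i}g_i$, $t\in\C^{s-1}$, are minimal generators, and their zero loci cover a dense open subset of $\p^n$. One of these loci has dimension $\geq n-s+1$, so $s>n+1-v$.
\end{proof}

For $\tau\geq1$ and a graded free module $G$ over a polynomial ring, put $\|G\|=\sum\tau^{a}$, the sum being over the twists of $G$. For a complex put $\chi(G)=\sum(-1)^i\|G^i\|$. The next lemma turns the vanishing \eqref{eq:gr} into a decay of the terms of a complex.

\begin{lem}\label{lem:bs}
Let $(\tau,\rho)$ be $(1,50)$ or $(5/4,40)$. Let $G=(G^0\to\dots\to G^\ell)$ be a minimal complex of graded free modules over a polynomial ring in $N\geq n-m$ variables, with all $\|G^i\|$ finite. Assume that $H^1(G),\dots,H^\ell(G)$ are concentrated in the degrees $-m<t<n/50$. Then
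$$\|G^e\|\leq\binom{\ell}{e}\rho^{-e}(1-1/\rho)^{-\ell}\chi(G)\qquad(0\leq e\leq\ell).$$
\end{lem}

\begin{proof}
A free summand of $G^0$ with zero differential satisfies the inequalities by itself. So we may assume that $G^0$ is a minimal cover of its image in $G^1$, and continue $G$ to the left by a minimal resolution of that image. The resulting minimal complex has cohomology of finite length. Computing Tor by the Koszul complex, we see that it is finitely generated, lies in cohomological degrees $[1-N,\ell]$, and has generators in the degrees $-m<t<n/50+N$.

By the theorem of Eisenbud and Erman \cite{e-e}, extending \cite{e-s}, the Betti table of a bounded minimal free complex with homology of finite length is a positive combination of shifted pure tables. A pure table has, for $0\leq j\leq N$, the entry $\prod_{k\neq j}|d_k-d_j|^{-1}$ in cohomological degree $i-j$ and internal degree $d_j$, where $d_0<\dots<d_N$ are integers. In our case $1\leq i\leq\ell$, $d_0>-m$ and $d_k<n/50+k$. It is enough to treat one such table.

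Its contribution to $\|G^{i-j}\|$ is $b_j=\tau^{-d_j}\prod_{k\neq j}|d_k-d_j|^{-1}$. Its contribution to $\chi(G)$ is the divided difference
$$\Phi=\sum_{j\leq i}(-1)^{i-j}b_j=[d_0,\dots,d_i]f,\qquad f(x)=\tau^{-x}\prod_{k>i}(d_k-x)^{-1}.$$
On $[d_0,d_i]$ we have
$$\sum_{k>i}\frac1{d_k-x}\geq\sum_{k=\ell+1}^N\frac1{n/50+m+k}\geq\log51-o(1)\geq\log(\tau\rho).$$
Hence all derivatives of $\log(f(x)\rho^{-x})$, and so those of $f(x)\rho^{-x}$, are non-negative there. The Leibniz rule for divided differences gives $\Phi\geq f(d_j)\rho^{-d_j}[d_0,\dots,d_i]\rho^x$ for each $j\leq i$. By the Hermite--Genocchi formula,
$$\frac{\Phi}{b_j}\geq\int_{t_k\geq0,\ \sum t_k\leq\log\rho}\ \prod_{k\leq i,\,k\neq j}|d_k-d_j|\exp\big((d_k-d_j)t_k\big)\,dt_k .$$
The integral is non-decreasing in each $|d_k-d_j|$. This is clear for $k>j$, and for $k<j$ it follows by rescaling $t_k$. So it is at least its value for $d_k=k$, which is $\binom ij^{-1}\rho^{i-j}(1-1/\rho)^i$.
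\end{proof}

\begin{prop}\label{prop:20}
We have $\ell\leq20$.
\end{prop}

\begin{proof}
Suppose that $\ell\geq21$. Replacing $\e$ by $\ff$ if necessary, we assume that $H^\ell_*(\e)\neq0$. Dividing by general sections, we also assume that $r\leq n$. As $C^{\ell-1}\to C^\ell$ presents a non-zero module of finite length, $\rk C^{\ell-1}\geq n+1$. We will contradict this. Take $\tau=5/4$.

Let $\Sigma\subset C^0$ be the sum of the summands with twist $>4\ell$. It consists of cycles by Lemma \ref{lem:twists}. Apply Lemma \ref{lem:eg} to $M=\coker(C^{-1}\to C^0)$. Since subsheaves of $\e$ have degree at most $c$, we see that $\rk\Sigma<n-\ell$ and that $\Sigma$ injects into $M$. Thus $M/\Sigma$ has projective dimension $\leq\ell+1$, and it is free over the subring $R\subset S$ generated by $n-\ell$ general linear forms.

Let $G$ be the minimal part of the complex of free $R$-modules
$$M/\Sigma\to C^1\to\dots\to C^\ell,$$
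and put $\chi'=\chi(C)-\|\Sigma\|$. Evaluating Hilbert series at $4/5$ gives $\chi(G)=5^{\ell+1}\chi'$. The Koszul complex on the remaining $\ell+1$ variables gives
$$\|C^e\|\leq\sum_j\binom{\ell+1}{j}(4/5)^j\|G^{e+j}\|\qquad(e\geq1).$$
By Lemma \ref{lem:bs} with $\rho=40$, we obtain
\begin{equation}\label{eq:X}
X:=\sum_{e\geq1}\|C^e\|\leq10^{\ell+1}\chi',\qquad\|C^{\ell-1}\|\leq205\,\ell\,(5/39)^\ell\chi' .
\end{equation}

To bound $\chi'$, extend the notation to graded $S$-modules by
$$\|N\|=(1-1/\tau)^{n+1}\sum_t(\dim N_t)\tau^{-t}.$$
A semistable sheaf $\g$ satisfies $\|H^0_*(\g)\|\leq(\rk\g)\tau^{\mu(\g)+b}$ for every $\tau>1$, with $b$ depending only on $n$ and $\rk\g$ (Le Potier--Simpson, \cite[\S3.3]{h-l}). Apply this, with $\tau^{1/j}$ in place of $\tau$, to the pull-back of $\g$ by $(x_i)\mapsto(x_i^j)$, which is semistable of slope $j\mu(\g)$. The left side is unchanged by flat base change, so letting $j\to\infty$ removes $b$. Lemma \ref{lem:twists} now yields
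$$\|H^0(C)\|\leq\sum\tau^{\mu_i}\leq n\tau^{4\ell}+\|\Sigma\|+Y,$$
where $Y$ is the sum of $\tau^a$ over the twists $a>4\ell$ of $C^1,\dots,C^\ell$.

The generators of $C^1,\dots,C^\ell$ with twist $>3\ell$ are cycles and not boundaries. So all twists of these terms are at most $3m$, by Proposition \ref{prop:middle}. For $a\leq 3m$, the degrees $t<n/50$ contribute at most a fraction $e^{-\eta n}$ of $\|S(a)\|$, with $\eta>0$ absolute. This holds both for $\tau=5/4$ and for $\tau=25$, being a lower tail of a negative binomial distribution of mean $(n+1)/(\tau-1)$. Since $\ell=o(n)$, the case $\tau=5/4$ gives
$$\sum_{i\geq1}\|H^i(C)\|\leq e^{-\eta n}X\leq\chi'/4 .$$
The summands counted by $Y$ lie in even degrees and consist of cycles, which are boundaries in internal degree $\geq n/50$. The case $\tau=25$ therefore gives $\sum25^a\leq2\sum25^b$, where $a$ runs over the twists counted by $Y$ and $b$ over those in odd positive degree. As $a>4\ell$ and $b\leq3\ell$, we get $Y\leq2\cdot20^{-\ell}X\leq\chi'/4$.

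Altogether $\chi'\leq2n\tau^{4\ell}$. By Lemma \ref{lem:twists} and \eqref{eq:X},
$$\rk C^{\ell-1}\leq\tau^{3\ell}\|C^{\ell-1}\|\leq410\,\ell\,(5\tau^7/39)^\ell n\leq410\,\ell\,(0.62)^\ell n<n ,$$
which is the desired contradiction.
\end{proof}

\begin{prop}\label{prop:one}
We have $\ell=1$, and each of the modules $H^1_*(\e)$ and $H^1_*(\ff)$ is generated by at most $n/40$ elements.
\end{prop}

\begin{proof}
We may assume that $c>0$. The cokernel of $r$ general sections of $\e$ is a Cohen--Macaulay sheaf supported on a hypersurface of degree $c$. Its projection from a general point is a vector bundle $\g$ of rank $c$ on $\p^{n-1}$. For $1\leq q\leq n-2$ we have $H^q_*(\g)=H^q_*(\e)$ and, by duality, $H^q_*(\g^*(1))=H^q_*(\ff)$. So $\g$ is represented by a minimal complex $A$ in degrees $[-\ell,\ell]$, over a ring in $n$ variables.

Lemma \ref{lem:bs} with $(\tau,\rho)=(1,50)$ applies to the parts of $A$ and of $A^*(1)$ in non-negative degree. Their Euler characteristics $\chi_\pm$ satisfy
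$$\chi_++\chi_-=c+\rk A^0,\qquad(0.98)^\ell\rk A^0\leq\chi_\pm\leq\rk A^0 .$$
As $(0.98)^{20}>2/3$, we get $\rk A^0\leq3c$. If $\ell\geq2$, the lemma gives
$$\rk A^{\pm(\ell-1)}\leq\ell\cdot50^{1-\ell}\cdot\tfrac32\cdot3c<n .$$
Then the finite length modules $H^\ell_*(\e)$ and $H^\ell_*(\ff)$ are presented with fewer than $n$ relations, so both vanish. This contradicts the definition of $\ell$. Hence $\ell=1$, $\rk A^0\leq c/0.96$ and $\rk A^{\pm1}\leq\chi_\pm/49\leq n/40$.
\end{proof}

We come to the last part. The complex is now $C^{-2}\to C^{-1}\to C^0\to C^1$. Both $C^1$ and $D^1=(C^{-2})^*$ have rank at most $n/40$ and twists at most $3$.

\begin{prop}\label{prop:monad}
The twists of $C^0$ are $\geq0$ and those of $C^{-1}$ are $\leq0$. Either $C^1=0$, or $C^1=S(2)$ and $H^1_*(\e)$ has length one. The same holds for $D$ and $\ff$, and at least one of $C^1$, $D^1$ is zero.
\end{prop}

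\begin{proof}
The sheaf associated with $\coker(C^{-1}\to C^0)$ is an extension of $\widetilde C^1$ by $\e$. Its subsheaves have degree at most $c+3n/40<2(n-1)$. By Lemma \ref{lem:eg}, the number $p_2$ of twists $\geq2$ in $C^0$ is at most $n-2$. A generator of $C^{-1}$ with positive twist maps into these $p_2$ summands, so its image vanishes on a set of dimension $\geq2$. This contradicts Lemma \ref{lem:eg} for the image of $C^{-1}$, which defines a subbundle of $\widetilde C^0$. Hence the twists of $C^{-1}$ are $\leq0$, and those of $C^{-2}$ are $\leq-1$. The same applies to $D$. By \eqref{eq:dual}, the twists of $C^0$ are $\geq0$ and those of $C^1$ are $\geq1$. Let $\alpha$ and $\beta$ be the sums of the twists of $C^0$ and $D^0$. Computing $c_1(\e)$ from $C$ gives
\begin{equation}\label{eq:ab}
\alpha+\beta\leq c+6n/40\leq2n-2 .
\end{equation}

We claim that, for every line $\Lambda\subset\p^n$, the map
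\begin{equation}\label{eq:line}
H^0(\widetilde C^0_\Lambda(-1))\to H^0(\widetilde C^1_\Lambda(-1))
\end{equation}
is surjective. These maps form a morphism $\mathcal V^0\to\mathcal V^1$ of globally generated bundles on the Grassmannian of lines, with $\rk\mathcal V^0=\alpha$. Let $\mathcal K$ be its cokernel, and let $\cU$ be the tautological subbundle of rank $2$. Since $H^1(\e_\Lambda(-1))=0$, the hypercohomology spectral sequence shows that $\mathcal K$ is a quotient of the bundle $\mathcal N$ with fibres $H^1(\widetilde C^{-1}_\Lambda(-1))$. This bundle has rank $\beta$ and is a sum of bundles $\Sym^j\cU\otimes\det\cU$.

Suppose that $\mathcal K\neq0$, so that $\beta>0$. The subscheme $\p(\mathcal K)\subset\p(\mathcal V^1)$ is locally defined by $\alpha$ equations, hence has dimension $\geq2n-2-\alpha\geq\beta$. On it, the ample bundle $\mathcal N^*\otimes\oo(1)$ of rank $\beta$ has a nowhere vanishing section. This contradicts the positivity of its top Chern class \cite[\S8.2]{laz}, and the claim is proved.

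By the claim and minimality, $C^1$ has no twist equal to $1$. Let $p_1$ be the number of twists of $C^0$ equal to $1$, so that $\alpha\geq p_1+2p_2$. Suppose that $S(3)$ is a summand of $C^1$. The map $C^0\to S(3)$ involves $p_1$ quadrics and at most $p_2$ linear forms. The linear forms vanish on a linear space of dimension $d\geq n-p_2$. By \eqref{eq:line}, the quadrics span $H^0(\oo_\Lambda(2))$ for each line $\Lambda$ of that space. So they define hyperplanes with no common point on the secant variety of the quadratic Veronese embedding of $\p^d$, which has dimension $2d$. Thus $p_1\geq2d+1$ and $\alpha\geq2n+1$, contradicting \eqref{eq:ab}.

Hence all twists of $C^1$ equal $2$. Suppose that $S(2)^{\oplus g}$ is a summand of $C^1$, with $g\in\{1,2\}$. Every functional on $H^0(\oo(1))^{\oplus g}$ factors through the restriction to some line. So by \eqref{eq:line} the map $\C^{p_1}\to H^0(\oo(1))^{\oplus g}$ is surjective, and $\alpha\geq g(n+1)$. By \eqref{eq:ab}, either $C^1=0$, or $C^1=S(2)$, $H^1_*(\e)$ has length one and $\alpha\geq n+1$. Likewise $D^1\neq0$ implies $\beta\geq n+1$, and \eqref{eq:ab} gives the last assertion.
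\end{proof}

It remains to read off $\e$ from its complex.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:red} we may assume that $h^0(\e^*)=h^1(\e^*)=0$, so that $\e=P(\ff)$. The operation $P$ preserves type (i) and exchanges types (ii) and (iii). By Proposition \ref{prop:monad}, after exchanging $\e$ and $\ff$ we may therefore assume that $C^{-2}=0$.

Write $\widetilde C^{-1}=\cB^*$ and $\widetilde C^0=\cA\oplus\oo^{\oplus N}$, where $\cA$ has positive twists. By \eqref{eq:hyper} for $C^*$, the map $\C^N\to H^0(\cB)$ has kernel $H^0(\e^*)$ and cokernel $H^1(\e^*)$. So it is bijective, and $\cB$ has no trivial summand by minimality. The map $\cB^*\to\cA$ factors through $\oo^{\oplus N}$, because $H^0(\cB)\otimes H^0(\cA)\to H^0(\cB\otimes\cA)$ is surjective. Hence the cokernel of $\widetilde C^{-1}\to\widetilde C^0$ is $\cA\oplus P(\cB)$. If $C^1=0$ we get type (i).

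Otherwise $\e$ is the kernel of a map $\cA\oplus P(\cB)\to\oo(2)$. As $H^1_*(\e)$ has length one and $C$ is minimal, we can write $\cA=\oo(1)^{\oplus n+1}\oplus\cA'$, where the first summand maps by $x_0,\dots,x_n$ and $\cA'$ maps to zero. So $\e$ is the direct sum of $\cA'$ and an extension of $P(\cB)$ by $\Omega_{\p^n}(2)$. Since $\Omega_{\p^n}(2)$ is $0$-regular, $H^1(\Omega_{\p^n}(2))=0$ and the map $H^0(\cB)\otimes H^0(\Omega_{\p^n}(2))\to H^0(\cB\otimes\Omega_{\p^n}(2))$ is surjective. Therefore $\operatorname{Ext}^1(P(\cB),\Omega_{\p^n}(2))=0$, and we get type (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (i) holds because $\Omega_{\p^n}(2)$ and $\Omega^2_{\p^n}(2)^*$ have $c_1=n-1$. In (ii) we have $c_{n-1}(\e)=0$. The Chern polynomials of $P(\oo(b))$, $\Omega_{\p^n}(2)$ and $\Omega^2_{\p^n}(2)^*$ are
$$\frac1{1-bt},\qquad\frac{(1+t)^{n+1}}{1+2t},\qquad\frac{1-2t}{(1-t)^{n+1}},$$
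and each has a positive coefficient of $t^{n-1}$. So the bundle $\g$ of Lemma \ref{lem:red} is a sum $\cA$ of at most $n-2$ ample line bundles. Every section of $\cA$ has a zero, so any trivial subbundle of $\cA\oplus\oo^{\oplus t}$ injects into $\oo^{\oplus t}$, and the quotient splits.
\end{proof}

\begin{rem}\label{rem:sharp}
The pull-back of $\Omega_{\p^n}(2)$ by $(x_i)\mapsto(x_i^2)$ is globally generated with $c_1=2n-2$, and its module $H^1_*$ has length $2^{n+1}$. For the bundles of Theorem \ref{thm:main} this length is at most one. So the supremum of the constants that can replace $51/50$ is at most $2$. We expect the list to be complete for $c_1\leq2n-3$ and large $n$, but the estimates of Propositions \ref{prop:20} and \ref{prop:one} require $(c_1-n)/n$ to be small.
\end{rem}

\begin{rem}
Some hypothesis on $n$ is necessary, since the bundles of Sasakura and Horrocks give further examples with $c_1=n$ for $n=4,5$ (see \cite{acm1} and \cite{acm3}). We have not computed $n_0$, and the value provided by the proof is very large.
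\end{rem}

\begin{rem}
Several steps adapt known ideas. Frobenius pull-backs are used to obtain vanishing theorems in \cite{ara}. Lemma \ref{lem:segre} is modelled on the computation of volumes from HN slopes over a curve \cite{chen}. The count of sign changes in Proposition \ref{prop:split} is a variant of Schoenberg's sector theorem (see \cite{kar}), and exterior powers of monads are used in \cite{k-p-r} to prove splitting criteria.
\end{rem}

\end{document}
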